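\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
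\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Large Groups Acting Properly on Complex Manifolds:
\medskip\\
A Short Proof of the Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short self-contained proof of the classification, due to Isaev and,
in the top dimension, to Kaup, of proper effective actions of connected Lie
groups of dimension at least $n^2+2$ by biholomorphisms of a connected complex
manifold of dimension $n\ge 2$. One argument covers all group dimensions in
this range. It includes a new derivation of the list of possible isotropy
subgroups, and it uses no classification of simple Lie algebras, symmetric
spaces or isotropic manifolds.
\end{quotation}

\setcounter{section}{-1}

\section{Introduction}

Throughout, $M$ is a connected complex manifold of dimension $n\ge 2$, and $G$
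is a connected real Lie group of dimension $d_G$ acting on $M$ smoothly and
effectively by biholomorphisms. We regard $G$ as a subgroup of $\Aut(M)$. The
action is {\it proper} if the map $(g,p)\mapsto(gp,p)$ from $G\times M$ to
$M\times M$ is proper. In that case all isotropy subgroups $G_p$ are compact,
and this is the only consequence of properness that we need. Two pairs $(M,G)$
and $(M',G')$ are {\it equivalent} if some biholomorphism $M\to M'$ conjugates
$G$ to $G'$.

By the holomorphic version of Bochner's linearization theorem (see \cite{Bo}
and Remark 3.2 of \cite{I2}), a compact group of biholomorphisms fixing a
point $p$ acts by unitary linear maps in suitable holomorphic coordinates
centered at $p$. An automorphism of $M$ is determined by its germ at $p$, so
for a proper action these coordinates identify $G_p$ with a closed subgroup of
$U_n$. In particular, $d_G\le n^2+2n$. The pairs that attain this bound will be
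needed in every dimension $k\ge 1$, and we denote them by
$$
(X^k_\eps,\Gamma^k_\eps):=
\begin{cases}
(\BB^k,\ \Aut(\BB^k)\simeq PSU_{k,1}) & \text{for }\eps=-1,\\
(\CC^k,\ U_k\ltimes\CC^k) & \text{for }\eps=0,\\
(\CC\PP^k,\ PSU_{k+1}) & \text{for }\eps=1.
\end{cases}
$$
Here $\BB^k\subset\CC^k$ is the unit ball, $\CC^k$ is viewed as an affine chart
of $\CC\PP^k$, and for $H\subset U_k$ the group $H\ltimes\CC^k$ consists of the
maps $z\mapsto hz+a$ with $h\in H$, $a\in\CC^k$.

Kaup \cite{Ka} proved that a proper action with $d_G>n^2$ is transitive, and
that for $d_G=n^2+2n$ the pair $(M,G)$ is equivalent to one of the pairs
$(X^n_\eps,\Gamma^n_\eps)$. Large isometry groups of almost Hermitian manifolds
were studied by Ishihara \cite{Ish} and Tanno \cite{T}. Isaev and Krantz
\cite{IKra} listed the connected closed subgroups of $U_n$ of dimension greater
than $(n-1)^2$ and found the manifolds that occur for $d_G\ge n^2+3$. The pairs
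$(M,G)$ with $n^2+2\le d_G<n^2+2n$ were classified by Isaev in \cite{I1}, and
those with $d_G=n^2+1$ by Isaev and Kruzhilin in \cite{IKru}. The subject is
surveyed in \cite{I2}.

We know of two routes to the classification in \cite{I1}. The one taken there
uses the results of \cite{Ka} and the characterizations of $\BB^n$, $\CC^n$,
$\CC\PP^n$ by their isotropy groups from \cite{GK}, \cite{BDK}. It then makes a
separate computation with vector fields for each isotropy group, and in the
product case it analyzes the orbits of two normal subgroups. The other route,
indicated in Remark 2.2 of \cite{I1}, replaces most of this work by
E.~Cartan's classification of Hermitian symmetric spaces and a theorem from
Wolf's study of isotropy irreducible spaces \cite{Wo}. Both start from the list
of subgroups in \cite{IKra}, whose proof relies on the classification of simple
Lie algebras and the dimensions of their smallest representations.

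The proof given here needs none of these results. Apart from Bochner's theorem
and basic Lie theory, we use only the projective dimension theorem: a
subvariety of $\CC\PP^N$ of dimension $d$ meets every linear subspace of
codimension at most $d$ (see \cite{Ha}, Theorem I.7.2).

There are two main observations. First, the inequality $d_G\ge n^2+2$ forces
$G_p$ to have codimension at most $2n-2$ in $U_n$, and $2n-2$ is exactly the
dimension of the projective variety of matrices of rank one. So the
complexified isotropy algebra contains such a matrix, and the list of
subgroups follows by linear algebra (Section \ref{linear}). Second, each group
on the list contains a scalar matrix other than the identity. One such matrix
is enough to reduce the Lie algebra of $G$ to one or two real constants, whose
signs determine $(M,G)$ (Section \ref{main}).

Several ingredients have a history. Matrices of rank one are central to the
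classification of irreducible Lie algebras of infinite type by Guillemin,
Quillen and Sternberg \cite{GQS}, which suggested their use here. Removing the
linear terms of vector fields by means of the circle of scalar matrices is a
device of Kaup \cite{Ka}, also used in \cite{I1}; we apply it with a single
scalar. Lemma \ref{curv} is the classical fact that a K\"ahler curvature tensor
is determined by its holomorphic sectional curvature (see \cite{KN}, Chapter
IX, \S7), and we include its proof. The Lie algebra in the product case is
split in the same way as in the proof of Theorem 3.1 of \cite{IKru}.

\section{The linear isotropy subgroups}\label{linear}

Vectors are columns, and $*$ denotes the conjugate transpose. For a complex
subspace $E\subset\CC^n$ we consider $SU(E)$ as a subgroup of $U_n$ acting
trivially on $E^\perp$, and similarly $\fsu(E)\subset\fu(E)\subset\fu_n$. We
realize the quaternions as $\HH=\RR\cdot SU_2$ inside the complex $2\times2$
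matrices. Then $Sp_2\subset U_4$ is the group of unitary $2\times 2$ matrices
over $\HH$; after a permutation of the coordinates, this is the group denoted
by $Sp_2$ in \cite{I1}.

The following statement is due to Isaev and Krantz \cite{IKra}.

\begin{proposition}\label{sub}\sl
Let $n\ge2$, and let $H\subset U_n$ be a connected closed subgroup with
$\dim H>(n-1)^2$. Then $H$ is conjugate in $U_n$ to one of $U_n$, $SU_n$,
$U_{n-1}\times U_1$, or else $n=4$ and $H$ is conjugate in $U_4$ to $Sp_2$ or
$e^{i\RR}Sp_2$.
\end{proposition}

\noindent{\bf Proof:} The Lie algebra $\fh$ of $H$ satisfies
\begin{equation}\label{codim}
\codim_{\fu_n}\fh\le 2n-2.
\end{equation}
If $H$ preserves a complex subspace of dimension $k$ with $0<k<n$, then it is
conjugate to a subgroup of $U_k\times U_{n-k}$, whose codimension is
$2k(n-k)\ge 2n-2$. Hence $k\in\{1,n-1\}$ and $H$ is conjugate to
$U_{n-1}\times U_1$. From now on we assume that $H$ is irreducible.

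\medskip

\noindent{\it Step 1: $\fh$ contains $\fsu(E)$ for some complex plane $E$.}
The matrices of rank one form a subvariety
$\CC\PP^{n-1}\times\CC\PP^{n-1}$ of dimension $2n-2$ in $\PP(\fgl_n(\CC))$. By
(\ref{codim}) and the projective dimension theorem, the algebra
$\fh^\CC:=\fh+i\fh$ contains a matrix $P=uv^*$ with $|u|=|v|=1$.

We may assume that $u$ and $v$ are linearly independent. Indeed, otherwise we
can take $P=uu^*$. By irreducibility there is $A\in\fh$ with $Au\notin\CC u$,
and we replace $P$ by a multiple of
$$
[A,P]+[[A,P],P]=2\bigl((\id-P)Au\bigr)u^*\in\fh^\CC ,
$$
where the vector $(\id-P)Au$ is non-zero and orthogonal to $u$.

Let $E$ be the span of $u$ and $v$. As $\fh^\CC$ is closed under $*$, the
matrices $P-P^*$ and $i(P+P^*)$ lie in $\fh\cap\fu(E)$. They do not commute,
since $[P,P^*]=uu^*-vv^*\ne0$. Every non-abelian subalgebra of $\fu_2$ contains
$\fsu_2$, and therefore $\fsu(E)\subset\fh$.

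\medskip

\noindent{\it Step 2: the off-diagonal block.}
Now choose a subspace $E$ with $\fsu(E)\subset\fh$ whose dimension $m\ge2$ is
as large as possible. If $m=n$, then $H$ is $SU_n$ or $U_n$. Suppose that
$m<n$, put $F:=E^\perp$, and write the elements of $\fu_n$ as
$$
\begin{pmatrix}A&B\\-B^*&D\end{pmatrix},\qquad
A\in\fu(E),\quad D\in\fu(F),\quad B\in\Hom(F,E).
$$
For $\omega:=e^{2\pi i/m}$, conjugation by
$\diag(\omega\,\id_E,\id_F)\in SU(E)\subset H$ fixes $A$ and $D$ and multiplies
$B$ by $\omega$. Averaging over the powers of this element gives
$$
\fh=\fh_0\oplus\fb,\qquad \fh_0\subset\fu(E)\oplus\fu(F),\quad
\fb\subset\Hom(F,E).
$$
The real subspace $\fb$ is invariant under left multiplication by $SU(E)$, and
it is non-zero because $H$ is irreducible. We claim that
\begin{equation}\label{real}
\fb\cap i\fb=0.
\end{equation}
The complex subspace $\fb\cap i\fb$ is invariant under left multiplication by
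the complex span of $SU(E)$, which is $\End(E)$. If it is non-zero, it
therefore contains $ef^*$ for some unit vector $f\in F$ and all $e\in E$. The
corresponding elements $ef^*-fe^*$ of $\fh$ generate, together with $\fsu(E)$,
the algebra $\fsu(E\oplus\CC f)$. This contradicts the choice of $E$ and proves
(\ref{real}).

Since $\omega\fb=\fb\ne0$, it follows from (\ref{real}) that $\omega$ is real,
that is, $m=2$. Also, the bracket with $\diag(is\,\id_E,it\,\id_F)$ multiplies
$B$ by $i(s-t)$, so (\ref{real}) gives
\begin{equation}\label{scalars}
\diag(is\,\id_E,it\,\id_F)\in\fh\quad\Longrightarrow\quad s=t.
\end{equation}
Finally, by (\ref{real}) the real codimension of $\fb$ in $\Hom(F,E)$ is at
least $2(n-2)$. By (\ref{codim}), the codimension of $\fh_0$ in
$\fu(E)\oplus\fu(F)$ is then at most $2$.

\medskip

\noindent{\it Step 3: the symplectic case.}
The subalgebra $\ff:=\fh\cap\fu(F)$ has codimension at most $2$ in $\fu(F)$,
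and by (\ref{scalars}) it does not contain $i\,\id_F$. So the subalgebra
$\ff':=\ff+i\RR\,\id_F$ has codimension at most $1$. Suppose that its
orthogonal complement in $\fu(F)$, with respect to the invariant inner product
$-\tr(YZ)$, is a line $\RR Y$. Then $[\ff',Y]$ is orthogonal to both $\ff'$ and
$Y$, hence zero. Thus $Y$ is central in $\fu(F)$ and lies in $\ff'$, which is
absurd. Therefore $\ff'=\fu(F)$ and $\ff\supset[\ff',\ff']=\fsu(F)$. The choice
of $E$ now yields $\dim F\le2$.

If $\dim F=1$, then $SU(E)$ is transitive on the unit sphere of
$\Hom(F,E)\simeq E$, so $\fb=\Hom(F,E)$, contrary to (\ref{real}). Hence
$\dim F=2$ and $n=4$. By the singular value decomposition, there are
orthonormal bases of $E$ and $F$ in which $\fb$ contains a matrix $\diag(a,b)$
with $a,b\ge0$ and $a+b>0$. As $\fb$ is invariant under left and right
multiplication by $SU_2$, it also contains $\diag(b,a)$, hence the identity
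matrix, hence all of $\HH$. By (\ref{real}) we have $\fb=\HH$. Thus $\fh$
contains $\fsu(E)\oplus\fsu(F)\oplus\HH=\fsp_2$, and (\ref{scalars}) shows that
$\fh$ is $\fsp_2$ or $\fsp_2\oplus i\RR\,\id$.\qed

\section{The case $d_G\ge n^2+2$}\label{main}

We can now prove the classification.

\begin{theorem}\label{thm}\sl
Suppose that a connected Lie group $G\subset\Aut(M)$ of dimension
$d_G\ge n^2+2$ acts properly on a connected complex manifold $M$ of dimension
$n\ge2$. Then $(M,G)$ is equivalent to one of the following pairs, where
$\eps,\eps'\in\{-1,0,1\}$:
\medskip

\noindent (i) $(X^n_\eps,\Gamma^n_\eps)$, with $d_G=n^2+2n$;
\medskip

\noindent (ii) $(\CC^n,SU_n\ltimes\CC^n)$, with $d_G=n^2+2n-1$;
\medskip

\noindent (iii) $(\CC^4,e^{i\RR}Sp_2\ltimes\CC^4)$, with $n=4$ and $d_G=n^2+3$;
\medskip

\noindent (iv) $(X^{n-1}_\eps\times X^1_{\eps'},\
\Gamma^{n-1}_\eps\times\Gamma^1_{\eps'})$, with $d_G=n^2+2$;
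\medskip

\noindent (v) $(\CC^4,Sp_2\ltimes\CC^4)$, with $n=4$ and $d_G=n^2+2$.
\end{theorem}

Case (i) is Kaup's theorem, cases (ii) and (iii) make up Theorem 1.1 of
\cite{I1}, and cases (iv) and (v) make up Theorem 2.1 of \cite{I1}. All the
listed actions are proper, being transitive with compact isotropy.

We first record the Lie algebras of the models. In coordinates, a holomorphic
vector field is a vector-valued holomorphic function $\xi(z)$. We use the
bracket $[\xi,\eta]:=d\xi\cdot\eta-d\eta\cdot\xi$. With this sign, passing from
an element of the Lie algebra of a group to its fundamental vector field is a
homomorphism, and linear fields $Az$ have the usual matrix commutator. The Lie
algebra of $\Gamma^k_\eps$ is spanned by the fields $Az$ with $A\in\fu_k$ and
the fields
$$
x+\eps(x^*z)z,\qquad x\in\CC^k .
$$
(For $\eps=\pm1$ the latter come from the matrices
$\left(\begin{smallmatrix}0&x\\-\eps x^*&0\end{smallmatrix}\right)$.) Denoting
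these fields by $A$ and $x$, we obtain the space $\fu_k\oplus\CC^k$ with the
brackets
\begin{equation}\label{model}
[A,x]=Ax,\qquad [x,y]=\eps R_0(x,y),
\end{equation}
where
$$
R_0(x,y):=yx^*-xy^*+(x^*y-y^*x)\,\id .
$$
The values of $R_0$ span $\fu_k$. Indeed,
$R_0(x,ix)=2i(xx^*+|x|^2\,\id)$, and summing over an orthonormal basis shows
that the span contains $i\,\id$, hence all the matrices $ixx^*$.

\begin{lemma}\label{curv}\sl
Let $k\ge1$, and let $H\subset U_k$ act transitively on the unit sphere of
$\CC^k$. Suppose that a skew-symmetric real-bilinear map
$R:\CC^k\times\CC^k\to\fu_k$ satisfies
\begin{gather}
R(hx,hy)=hR(x,y)h^{-1}\quad\text{for all }h\in H,\label{equiv}\\
R(x,y)v+R(y,v)x+R(v,x)y=0.\label{bianchi}
\end{gather}
Then $R=cR_0$ for some $c\in\RR$.
\end{lemma}

\noindent{\bf Proof:} As a map into $\fgl_k(\CC)$, the map $R$ is uniquely a
sum $R^{++}+R^{+-}+R^{-+}+R^{--}$, where $+$ means complex-linear and $-$ means
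conjugate-linear in the corresponding argument. Put $S:=R^{+-}$. Since $R$ is
skew-symmetric and has skew-Hermitian values,
$$
R^{-+}(x,y)=-S(y,x),\qquad S(x,y)^*=S(y,x),\qquad R^{++}=-(R^{--})^*.
$$
Decompose (\ref{bianchi}) in the same manner with respect to $(x,y,v)$. Its
component of type $(-,-,+)$ reads $R^{--}(x,y)v=0$, so that
$R(x,y)=S(x,y)-S(y,x)$. Its component of type $(+,-,+)$ reads
$S(x,y)v=S(v,y)x$.

Thus $w^*S(x,y)v$ is complex-linear and symmetric in $x,v$. Being the conjugate
of $v^*S(y,x)w$, it is also conjugate-linear and symmetric in $y,w$. By
polarization, $S$, and with it $R$, is determined by the real-valued polynomial
$$
q(x):=x^*S(x,x)x=\tfrac i2\,x^*R(x,ix)x .
$$
By (\ref{equiv}) and the transitivity of $H$, this polynomial is a real
multiple of $|x|^4$. So the maps satisfying the hypotheses form a real vector
space of dimension at most one. This space contains $R_0\ne0$, for which
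(\ref{equiv}) is clear and (\ref{bianchi}) is the Jacobi identity for
(\ref{model}) with $\eps=1$.\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{thm}:}

\smallskip

\noindent{\it Step 1: transitivity.}
Take any $p\in M$, choose coordinates $z$ centered at $p$ in which
$G_p\subset U_n$, and let $H$ be the identity component of $G_p$. We have
$\dim H\ge d_G-2n>(n-1)^2$, so after a unitary change of coordinates $H$ is one
of the groups in Proposition \ref{sub}.

The tangent space at $p$ to the orbit $Gp$ is $H$-invariant and has dimension
$d_G-\dim H\ge2$. If $H=U_{n-1}\times U_1$, this dimension is at least $2n$.
The other groups are transitive on the unit sphere, so they have no proper
non-zero invariant real subspace. In either case $Gp$ is open. As $p$ was
arbitrary and $M$ is connected, $G$ is transitive.

\medskip

\noindent{\it Step 2: removing the linear terms.}
Identify the Lie algebra $\fg$ of $G$ with the algebra of its fundamental
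vector fields near $z=0$. The fields vanishing at $0$ are the linear fields
$Az$ with $A$ in the Lie algebra $\fh$ of $H$. Since $H$ is compact, $\fh$ has
an $\Ad H$-invariant complement $\fp$ in $\fg$. For each $x\in\CC^n$ there is
exactly one field
$$
\xi_x(z)=x+L_xz+O(|z|^2)
$$
in $\fp$ with value $x$ at the origin. Here $L_x$ is a complex matrix that
depends real-linearly on $x$. The invariance of $\fp$ means that
\begin{equation}\label{ad}
h\,\xi_x(h^{-1}z)=\xi_{hx}(z)\quad\text{for all }h\in H.
\end{equation}

Each group in Proposition \ref{sub} contains a matrix $\lambda\,\id$ with
$\lambda\ne1$: take $\lambda=e^{2\pi i/n}$ for $SU_n$ and $\lambda=-1$ for the
others. For $h=\lambda\,\id$, the linear terms in (\ref{ad}) give
$L_x=L_{\lambda x}$. Hence $L_{(\lambda-1)x}=0$ for all $x$, that is, $L=0$.
Consequently $[\xi_x,\xi_y]$ vanishes at the origin and so lies in $\fh$.
Writing $x$ for $\xi_x$, we obtain
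\begin{equation}\label{g}
\fg=\fh\oplus\CC^n,\qquad [A,x]=Ax,\qquad [x,y]=:R(x,y)\in\fh.
\end{equation}
The map $R$ satisfies (\ref{equiv}) because $\Ad h$ is an automorphism of
$\fg$, and (\ref{bianchi}) by the Jacobi identity.

\medskip

\noindent{\it Step 3: the Lie algebra.}
Suppose first that $H$ is transitive on the unit sphere. Then $R=cR_0$ by Lemma
\ref{curv}. Replacing the coordinates $z$ by $tz$ with $t>0$ leaves $H$
unchanged and divides $c$ by $t^2$, so we may assume that
$c=\eps\in\{-1,0,1\}$. If $\eps\ne0$, then $\fh=\fu_n$, because the values of
$R_0$ span $\fu_n$. Thus (\ref{g}) is the Lie algebra of $\Gamma^n_\eps$ if
$H=U_n$, and of $H\ltimes\CC^n$ otherwise.

Now let $H=U_{n-1}\times U_1$, and write $\CC^n=V_1\oplus V_2$ accordingly.
Applying (\ref{equiv}) to the central element $\diag(-\id_{V_1},\id_{V_2})$ of
$H$, we get $R(V_1,V_2)=0$. Then (\ref{bianchi}) shows that $R(V_1,V_1)$
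annihilates $V_2$ and that $R(V_2,V_2)$ annihilates $V_1$. Hence
$R(V_j,V_j)\subset\fu(V_j)$ for $j=1,2$. Applying Lemma \ref{curv} to each
$V_j$ and rescaling the two summands separately, we find that (\ref{g}) is the
Lie algebra of $\Gamma^{n-1}_\eps\times\Gamma^1_{\eps'}$ for some
$\eps,\eps'$.

In every case we have found a pair $(X,\Gamma)$ from the list (i)--(v) and an
isomorphism of $\fg$ onto the Lie algebra of $\Gamma$ that is the identity on
$\fh$ and preserves the values of vector fields at the origin.

\medskip

\noindent{\it Step 4: the manifold.}
The simply connected group $\widetilde G$ with Lie algebra $\fg$ covers both
$G$ and $\Gamma$, and so acts transitively on both $M$ and $X$. The stabilizers
of $p\in M$ and $0\in X$ both have Lie algebra $\fh$. The stabilizer
$\widetilde H$ of $0$ is connected, since $X$ is simply connected, and
therefore it fixes $p$. Hence
$$
\pi:X\to M,\qquad g\cdot0\mapsto g\cdot p\quad(g\in\widetilde G),
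$$
is a well-defined smooth equivariant surjection. In our coordinates $d\pi(0)$
is the identity, so by equivariance $\pi$ is locally biholomorphic.

To see that $\pi$ is injective, it suffices to show that $\pi^{-1}(p)=\{0\}$.
This fiber is discrete and invariant under the connected group $\widetilde H$,
which acts on $X$ as $H$. So every $a\in\pi^{-1}(p)$ is fixed by $H$. The
origin is the only fixed point of $H$ in $X$, except in case (iv) with a factor
$\CC\PP^1$, where a fixed point may also have the coordinate $\infty$ in such a
factor. Suppose that $a$ does. The one-parameter subgroup of $\widetilde H$
generated by $i\,\id\in\fh$ then has the eigenvalue $e^{-it}$ on $T_aX$, while
it acts on $T_pM$ as the scalar $e^{it}$. This is impossible, because the
complex-linear isomorphism $d\pi(a)$ intertwines the two actions. Hence $a=0$.

Thus $\pi$ is an equivariant biholomorphism. Since $\Gamma$ and $G$ are the
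images of $\widetilde G$ in $\Aut(X)$ and $\Aut(M)$, the map $\pi$ conjugates
$\Gamma$ to $G$.\qed

\begin{remark}\rm
Formula (\ref{g}) says that $(\fg,\fh)$ is a symmetric pair, and $R$ is, up to
sign, its curvature tensor. Step 2 of the proof of Theorem \ref{thm} gives this
even for $H=SU_n$ with $n$ odd, where $-\id\notin H$ and the route through
symmetric spaces needs a separate argument (see Remark 2.2 of \cite{I1}). The
point is that the vector fields are holomorphic, so their linear parts commute
with every scalar matrix. Integrability of the complex structure is essential
here: the almost complex manifold $S^6=G_2/SU_3$ has $n=3$ and $d_G=n^2+2n-1$,
and it is not on the list.
\end{remark}

\end{document}
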